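\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[A Cayley--Hamilton proof of finite generation of invariants]
{A Cayley--Hamilton Proof of the Hilbert Basis Theorem and Finite Generation
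of Invariants in Symmetric Finite Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venkatesh proved that in a symmetric finite tensor category fibered over the
Verlinde category $\Ver_p$, a finitely generated commutative algebra is
Noetherian, has finitely generated invariants, and is finite over them. We give
a short, self-contained proof. In characteristic $p$ the symmetrizer kills a
tensor power of a projective generator. This yields a Cayley--Hamilton identity
with invariant coefficients, from which all three assertions follow. One more
lemma, based on textbook facts about Specht modules, extends the proof to every
symmetric finite tensor category in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, the ground field $\kk$ is algebraically closed of characteristic
$p>0$. We first fix terminology, following \cite{EGNO,V}.

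A \emph{symmetric tensor category} $\cC$ is a $\kk$-linear abelian rigid
symmetric monoidal category with bilinear tensor product, objects of finite
length, finite dimensional morphism spaces and $\End(\one)=\kk$. Its braiding is
written $c$. It is \emph{finite} if it has enough projectives and finitely many
simple objects up to isomorphism. It is \emph{fibered over} another such
category if it admits an exact faithful symmetric monoidal functor to it.

\begin{example}
The Verlinde category $\Ver_p$ has the same objects as $\Rep_\kk(\ZZ/p\ZZ)$, and
its morphisms are taken modulo the negligible ones. All we need to know is that
the quotient functor $\Rep_\kk(\ZZ/p\ZZ)\to\Ver_p$ is additive, symmetric
monoidal and surjective on objects.
\end{example}

\begin{definition}
Let $A$ be a commutative algebra in the ind-completion $\cC^{\ind}$. It is
\emph{finitely generated} if it is a quotient of a symmetric algebra $S(X)$ with
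$X\in\cC$. An $A$-module is \emph{finitely generated} if it is a quotient of
$A\otimes W$ with $W\in\cC$. The algebra $A$ is \emph{Noetherian} if every
finitely generated $A$-module satisfies the ascending chain condition on
submodules. The \emph{invariants} of $A$ are the ordinary commutative
$\kk$-algebra $A^{\inv}=\Hom(\one,A)$, regarded also as a subalgebra of $A$.
\end{definition}

\subsection{}
Ostrik \cite{O} showed that every symmetric fusion category over $\kk$ is
fibered over $\Ver_p$. Motivated by this, Venkatesh \cite{V} proved the
following two theorems, which we reprove here.

\begin{theorem}\label{Hilb}
Let $\cC$ be a symmetric finite tensor category fibered over $\Ver_p$, and let
$A$ be a finitely generated commutative algebra in $\cC^{\ind}$. Then $A$ is
Noetherian.
\end{theorem}

\begin{theorem}\label{Inv}
Under the same hypotheses, the $\kk$-algebra $A^{\inv}$ is finitely generated,
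and so is the $A^{\inv}$-module $A$.
\end{theorem}

The proof in \cite{V} first describes symmetric algebras in $\Ver_p$ by means of
tilting modules for $SL_n$. It then applies Tannakian reconstruction, passes to
Frobenius images, and invokes the theorem on invariants of finite group schemes
\cite{DG}. The closest later treatment is that of Coulembier
\cite[\S4.2]{Co}, who adapts this route to other target categories.

\subsection{}
Our proof needs none of these ingredients. Besides basic facts about tensor
categories, it quotes only the classical Hilbert basis theorem.

The idea is to build determinants from the symmetrizer
$s_n=\sum_{\sigma\in S_n}\sigma$. Let $P$ be a projective generator. By the
pigeonhole principle, $s_n$ kills $P^{\otimes n}$ for large $n$. The last nonzero
image of a symmetrizer turns out to be invertible, and it takes the place of a
top exterior power. It provides every endomorphism of the $A$-module
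$A\otimes P$ with a characteristic polynomial over $A^{\inv}$. For $A=S(X)$, the
endomorphisms of positive degree are therefore nilpotent of bounded index modulo
the invariants of positive degree, and this forces finiteness.

The fiber functor is used only to see that some $s_n$ vanishes. That is true
without a fiber functor, so the same proof gives the following.

\begin{theorem}\label{General}
The conclusions of Theorems \ref{Hilb} and \ref{Inv} hold in every symmetric
finite tensor category over $\kk$.
\end{theorem}

This was conjectured in \cite{V}; see also \cite[Conjecture 9.3.5]{CEO2}. It
contains the theorem of \cite{V} on categories fibered over $\sVec_2$, and it
covers fusion categories without appeal to Ostrik's theorem. The statement can
already be obtained by combining three recent results about the higher Verlinde
categories $\Ver_{p^n}$: the existence of fiber functors to them \cite{OAI,CF},
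their maximal nilpotence \cite{CFNO}, and their geometric reductivity \cite{Co}.
The deduction is in \cite[\S4]{Co}. We use none of the three.

\subsection{Attributions}
The use of characteristic polynomials to prove finiteness over invariants goes
back to E.~Noether, and is the standard method for finite group schemes.
Lemma \ref{nil} is a theorem of Levitzki \cite{L}, with a standard proof. We
claim no novelty for Lemmas \ref{vanish} and \ref{vanish2}: the connection
between growth and the vanishing of symmetrizers and antisymmetrizers is
developed in \cite[\S4]{CEO1}, and is also used in \cite{OAI}.

Lemma \ref{line} and Proposition \ref{CH} are modeled on the identities of
Razmyslov and Zubrilin for alternating polynomials modulo a Capelli identity
(see \cite[\S2]{KR}). The invertibility of a top symmetric or exterior power,
when one exists, is proved in \cite[Lemma 7.4.5]{CEO2} and \cite[\S2.3]{CEN}. A
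top exterior power of a particular projective object is what gives geometric
reductivity of $\Ver_{p^n}$ in \cite{Co}. What we believe to be new is the
combination: the symmetrizer supplies a determinant in any finite category, and
its Cayley--Hamilton identity proves the finiteness theorems directly.

\section{Preliminaries}

\subsection{}
From now on $\cC$ is a symmetric finite tensor category. We use the following
standard facts (see \cite[\S\S1.8, 4.2, 4.3, 7.8]{EGNO}).

\begin{enumerate}
\item The unit object is simple, $\otimes$ is exact in each variable, and a
tensor product of nonzero objects is nonzero. Taking images, we see that a tensor
product of nonzero morphisms is nonzero.

\item Let $P$ be the direct sum of the projective covers of the simple objects.
Every object of $\cC$ is a quotient of some $P^{\oplus m}$. The functor
$\Hom(P,-)$ from $\cC^{\ind}$ to vector spaces is exact and faithful, and it
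commutes with direct sums.

\item Let $A$ be a commutative algebra in $\cC^{\ind}$. The $A$-modules form a
symmetric monoidal category under $\otimes_A$, which is linear over
$\End_A(A)=A^{\inv}$. The functor $Y\mapsto Y_A:=A\otimes Y$ is exact and
symmetric monoidal, and $\End_A(Y_A)=\Hom(Y,A\otimes Y)$.

\item If $D\in\cC$ is \emph{invertible}, that is, $D^*\otimes D\cong\one$, then
$D_A\otimes_A-$ is an equivalence. In particular $\End_A(D_A)=A^{\inv}$.
\end{enumerate}

A permutation $\sigma\in S_n$ acts on an $n$-th tensor power by moving the factor
in position $i$ to position $\sigma(i)$. We use the same symbol for an element of
$\kk S_n$ and for the endomorphism it induces.

\subsection{}
We also need one fact about ordinary rings.

\begin{lemma}[Levitzki]\label{nil}
Let $T$ be a finitely generated associative $\kk$-algebra without unit, and let
$d\ge1$. If $x^d=0$ for all $x\in T$, then $T^N=0$ for some $N$.
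\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Let $d\ge2$ and
$x,y\in T$. Since $\kk$ is infinite, the coefficient of $t$ in $(x+ty)^d$
vanishes:
\[
\sum_{i=0}^{d-1}x^i\,y\,x^{d-1-i}=0 .
\]
Multiplying on the left by $x^{d-1}$ gives $x^{d-1}yx^{d-1}=0$. As $x^{2d-2}=0$
too, the two-sided ideal $J_x$ generated by $x^{d-1}$ has square zero.

By induction, applied to $T/\sum_xJ_x$, we have $T^n\subseteq\sum_xJ_x$ for some
$n$. The ideal $T^n$ is generated by the finitely many words of length $n$ in
the generators of $T$, so it lies in a finite sum $J_{x_1}+\dots+J_{x_r}$. The
$(r+1)$-st power of this sum is zero.
\end{proof}

\section{Proof of Theorems \ref{Hilb} and \ref{Inv}}\label{main}

\subsection{Vanishing of the symmetrizer}

\begin{lemma}\label{vanish}
If $\cC$ is fibered over $\Ver_p$ and $X\in\cC$, then $s_n=0$ on $X^{\otimes n}$
for some $n$.
\end{lemma}

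\begin{proof}
Let $F$ be the fiber functor, and let $V$ be a representation of $\ZZ/p\ZZ$ whose
image in $\Ver_p$ is $F(X)$. Choose a basis of $V$ and take $n>(p-1)\dim V$. In a
tensor product of $n$ basis vectors some vector occurs at least $p$ times, so the
stabilizer of this tensor in $S_n$ has order divisible by $p$. Hence $s_n=0$ on
$V^{\otimes n}$, and so on $F(X)^{\otimes n}\cong F(X^{\otimes n})$. Since $F$ is
faithful, $s_n=0$ on $X^{\otimes n}$.
\end{proof}

As $s_1=\id$, we can fix $d\ge1$ such that
\begin{equation}\label{d}
s_d\ne0\ \text{ on }P^{\otimes d},\qquad
s_{d+1}=0\ \text{ on }P^{\otimes(d+1)} .
\end{equation}
The rest of this section uses neither the fiber functor nor the characteristic.

\subsection{A determinant}

Let $D\subseteq P^{\otimes d}$ be the image of $s_d$.

\begin{lemma}\label{line}
The object $D$ is invertible.
\end{lemma}

\begin{proof}
Put $I=\{1,\dots,d\}$ and $J=\{d+1,\dots,2d\}$. For $K\subseteq J$, let $b_K$ be
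the sum of all $\sigma\in S_{2d}$ with $\sigma(I)\subseteq I\cup K$. Thus
$b_\emptyset$ acts on $P^{\otimes 2d}$ as $s_d\otimes s_d$.

If $K$ contains an element $j$, then the permutations occurring in $b_K$ form a
union of cosets $H\sigma$, where $H$ is the symmetric group of $I\cup\{j\}$. The
sum of the elements of $H$ is conjugate to $s_{d+1}\otimes\id$, so $b_K=0$ on
$P^{\otimes2d}$.

On the other hand, inclusion--exclusion gives
\[
\sum_{K\subseteq J}(-1)^{d-|K|}\,b_K
=\sum_{\sigma(I)=J}\sigma=\tau\,b_\emptyset ,
\]
where $\tau$ exchanges $i$ and $d+i$ for all $i\in I$. Hence
$\tau(s_d\otimes s_d)=(-1)^d\,s_d\otimes s_d$, which says that
$c_{D,D}=(-1)^d\,\id$.

The duality isomorphism $\End(D\otimes D)\cong\Hom(D^*\otimes D,\,D\otimes D^*)$
sends $c_{D,D}$ to $c_{D^*,D}$ and $\id$ to $\coev\circ\ev$. So the isomorphism
$c_{D^*,D}$ factors through $\one$. Since $D^*\otimes D$ is nonzero and $\one$ is
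simple, $D^*\otimes D\cong\one$.
\end{proof}

\begin{example}
The same construction applied to an $r$-dimensional vector space gives
$d=(p-1)r$, and $D$ is the top degree of
$\kk[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$. For $p$ odd, the superspace
$\kk^{1|1}$ has neither a top exterior power nor a top symmetric power, but the
construction still applies, with $d=p$.
\end{example}

\subsection{A Cayley--Hamilton identity}

\begin{proposition}\label{CH}
Let $A$ be a commutative algebra in $\cC^{\ind}$ and $\mathfrak a\subseteq A$ an
ideal. If $f\in\End_A(P_A)$ has image in $\mathfrak a\otimes P$, then
\[
f^d-a_1f^{d-1}+\dots+(-1)^da_d=0
\]
for some $a_1,\dots,a_d\in\mathfrak a^{\inv}=\Hom(\one,\mathfrak a)$.
\end{proposition}

\begin{proof}
Tensor powers of $P_A$ are taken over $A$, and $f_i$ denotes $f$ acting in
position $i$. Let $e_j$ be the $j$-th elementary symmetric polynomial in the
commuting endomorphisms $f_1,\dots,f_d$ of $P_A^{\otimes d}$. It commutes with
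$S_d$, so it preserves the image $D_A$ of $s_d$. By Lemma \ref{line} it acts
there by an element $a_j\in A^{\inv}$:
\[
e_js_d=a_js_d,\qquad a_0=1 .
\]
For $j\ge1$ the left side vanishes modulo $\mathfrak a$. Since $s_d\neq0$ on
$P^{\otimes d}$, it follows that $a_j\in\mathfrak a^{\inv}$.

On the vector space $\End_A\bigl(P_A^{\otimes(d+1)}\bigr)$, consider the commuting
linear operators
\[
\delta_i(u)=uf_{d+1}-f_iu\qquad(1\le i\le d)
\]
and their product $\delta$. For $\sigma\in S_{d+1}$ we have
$\sigma f_{d+1}=f_{\sigma(d+1)}\sigma$, so $\delta$ kills every permutation that
moves $d+1$. Therefore
\[
0=\delta(s_{d+1})=\delta(s_d\otimes_A\id)
=\sum_{j=0}^d(-1)^j\,e_js_d\otimes_A f^{d-j}
=s_d\otimes_A g,
\]
where $g=\sum_{j=0}^d(-1)^ja_jf^{d-j}$. Factoring $s_d$ through its image, we get
$\id_{D_A}\otimes_Ag=0$. As $D$ is invertible, $g=0$.
\end{proof}

\subsection{Finiteness over a subalgebra of invariants}

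\begin{proposition}\label{finite}
Let $A$ be a finitely generated commutative algebra in $\cC^{\ind}$. There are a
finitely generated $\kk$-subalgebra $Z\subseteq A^{\inv}$ and a subobject
$Y\subseteq A$ of finite length such that $A=ZY$.
\end{proposition}

\begin{proof}
The assertion passes to quotients, so we may take
$A=S(X)=\bigoplus_{n\ge0}A_n$. Put $A_+=\bigoplus_{n>0}A_n$, and let $B$ be the
graded quotient of $A$ by the ideal generated by $A_+^{\inv}$. Consider the
ordinary graded algebra without unit
\[
T=\bigoplus_{n>0}T_n\subseteq\End_B(P_B),\qquad T_n=\Hom(P,B_n\otimes P).
\]

First, $T$ is generated by the finite dimensional space $T_1$. Indeed, choose
$h_1,\dots,h_m\in T_n$ that define an epimorphism $P^{\oplus m}\to B_n\otimes P$.
The composite
\[
B_1\otimes P^{\oplus m}\longrightarrow B_1\otimes B_n\otimes P
\longrightarrow B_{n+1}\otimes P
\]
is an epimorphism. Since $P$ is projective, any $f\in T_{n+1}$ lifts along it to
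a morphism with components $g_1,\dots,g_m\in T_1$. This means that
$f=\sum_ih_ig_i$.

Second, $f^d=0$ for every $f\in T$. Indeed, $f$ lifts to a morphism
$P\to A_+\otimes P$, to which Proposition \ref{CH} applies with
$\mathfrak a=A_+$, and the coefficients $a_1,\dots,a_d$ become zero in $B$.

By Lemma \ref{nil}, $T_N=T_1^N=0$ for some $N$. Thus $B_N\otimes P=0$, so
$B_N=0$. In other words, the equality
\[
A_n=\sum_{j=1}^NA_j^{\inv}A_{n-j}
\]
holds for $n=N$. Multiplying by $A_{n-N}$ gives it for all $n\ge N$. Let $Z$ be
generated by the finite dimensional spaces $A_1^{\inv},\dots,A_N^{\inv}$, and let
$Y=A_0\oplus\dots\oplus A_{N-1}$. Induction on $n$ shows that $A_n\subseteq ZY$.
\end{proof}

\subsection{End of the proof}

Take $Z$ and $Y$ as in Proposition \ref{finite}, and let $M$ be a finitely
generated $A$-module. As a $Z$-module, $M$ is a quotient of $Z\otimes Y\otimes W$
for some $W\in\cC$. So the ordinary $Z$-module $\Hom(P,M)$ is a quotient of
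$Z\otimes_\kk\Hom(P,Y\otimes W)$, and it is Noetherian by the classical Hilbert
basis theorem. The exact faithful functor $\Hom(P,-)$ turns a strictly increasing
chain of $A$-submodules of $M$ into a strictly increasing chain of $Z$-submodules
of $\Hom(P,M)$. This proves Theorem \ref{Hilb}.

An epimorphism $P\to\one$ embeds $A^{\inv}=\Hom(\one,A)$ in the Noetherian
$Z$-module $\Hom(P,A)$. Thus $A^{\inv}$ is a finitely generated $Z$-module, and
hence a finitely generated $\kk$-algebra. Finally $A=ZY=A^{\inv}Y$. This proves
Theorem \ref{Inv}.\hfill$\square$

\begin{remark}
Noetherianity pulls back along an exact faithful symmetric monoidal functor,
because such a functor preserves finite generation and strict inclusions. Since
$\Ver_p$ is finite, Theorem \ref{Hilb} therefore also holds for categories
fibered over $\Ver_p$ that are not themselves finite.
\end{remark}

\section{Proof of Theorem \ref{General}}

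It remains to prove Lemma \ref{vanish} without a fiber functor. For a partition
$\lambda$ of $n$, let $M^\lambda$ be the permutation module over $\kk$ on the
cosets of the Young subgroup $S_\lambda$. We identify it with the left ideal of
$\kk S_n$ generated by the sum of the elements of $S_\lambda$, and give it the
bilinear form for which the cosets are orthonormal. We quote three facts about the
Specht module $S^\lambda\subseteq M^\lambda$ from James's book.

\begin{enumerate}
\item[(a)] Every submodule of $M^\lambda$ contains $S^\lambda$ or is contained in
$(S^\lambda)^\perp$ \cite[Theorem 4.8]{J}.
\item[(b)] The dimension of $S^\lambda$ is $n!$ divided by the product of the
hook lengths of $\lambda$ \cite[Theorem 20.1]{J}.
\item[(c)] $S^\lambda$ contains a nonzero $S_n$-invariant vector if and only if
$\lambda_i\equiv-1\pmod{p^{z_i}}$ for all $i$, where $z_i\ge0$ is the least
integer with $p^{z_i}>\lambda_{i+1}$ \cite[Theorem 24.4]{J}.
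\end{enumerate}

\begin{lemma}\label{vanish2}
For any object $X$ of a symmetric finite tensor category over $\kk$, we have
$s_n=0$ on $X^{\otimes n}$ for some $n$.
\end{lemma}

\begin{proof}
Write $\ell$ for length. Let $b$ be the largest length of a tensor product of two
simple objects, and put $\gamma=b\,\ell(X\otimes X^*)$. Then for all $n\ge1$,
\[
\dim\End(X^{\otimes n})=\dim\Hom\bigl(\one,(X\otimes X^*)^{\otimes n}\bigr)
\le\ell\bigl((X\otimes X^*)^{\otimes n}\bigr)\le\gamma^n .
\]
Choose $m=p^r-1>6\gamma$, put $n=m^2$, and let $\lambda$ be the $m\times m$
square. Its hook lengths are less than $2m$, and $n!\ge(n/3)^n$, so (b) gives
\[
\dim S^\lambda\ge(m/6)^n>\gamma^n .
\]
Let $U\subseteq M^\lambda$ be the submodule of elements that act by zero on
$X^{\otimes n}$. Its codimension is at most $\gamma^n$, whereas
$(S^\lambda)^\perp$ has codimension $\dim S^\lambda$. Hence $U\supseteq S^\lambda$
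by (a). By (c), $U$ contains a nonzero element of $\kk S_n$ that is invariant
under left multiplication by $S_n$. Such an element is a scalar multiple
of $s_n$.
\end{proof}

Thus an integer $d$ satisfying \eqref{d} exists in every symmetric finite tensor
category over $\kk$, and the rest of Section \ref{main} applies unchanged. This
proves Theorem \ref{General}.\hfill$\square$

\end{document}
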